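# A kinetic law connecting the stability of the supercooled liquid state with the glass-forming ability of metallic glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

We derived the relation between the critical cooling rate $R_c$ of a melt and the calorimetric parameters $\sigma_{scl}$ and $\eta_{scl}$ of its glass, which has so far been known only as a fitted correlation. Within nucleation-and-growth kinetics, we prove that $R_c$ falls at least as fast as $(1-\eta_{scl})^p$ in a series of alloys with similar growth kinetics, provided that nucleation is suppressed at high temperatures no less than at low ones. The bound is attainable and allows for quenched-in nuclei. Its exponent $p$ is fixed by calorimetry of the glass. We also show that $\eta_{scl}$ alone cannot determine $R_c$. For a given growth law and shape of the nucleation barrier, $\eta_{scl}$ and the sharpness of the crystallization onset together determine it uniquely. An exact identity transfers these results to $\sigma_{scl}$. Published values of $R_c$ and of the critical diameter $D_{max}$ for 26 glasses are described by a single exponent, $p=16.7\pm1.4$, compatible with an independent kinetic estimate.

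## 1. Introduction

A melt becomes a glass if it passes through the range of rapid crystallization before crystals have time to develop. Its glass-forming ability (GFA) is measured by the critical cooling rate $R_c$ or by the largest diameter $D_{max}$ of an amorphous casting. Both measurements are laborious, and many criteria therefore estimate the GFA from experiments on heating [1]. Well-known examples are the reduced glass transition temperature [2], the parameter $\gamma$ [3] and the combination of the former with the fragility [4]. All three require the liquidus temperature and are converted into $R_c$ or $D_{max}$ by regression.

Whether stability on heating must reflect the GFA is an old question of the kinetic theory of glass formation [5]. Weinberg [6] found that the two properties need not rank materials in the same order, whereas Avramov et al. [7] argued for a close connection. The asymmetry between heating and cooling was explained by the separation of the nucleation and growth maxima [8,9], and closed expressions for heating exotherms were obtained recently [10]. These studies treat particular rate laws. Heating-rate dependences [11] and the width of the exotherm [12] have also been used as empirical measures of stability.

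Another approach to metallic glasses (MGs) uses the excess entropy $\Delta S$ and enthalpy $\Delta H$ relative to the crystal [13,14]. Cui et al. [15] compared their values at the glass transition temperature $T_g$ and at the end of the supercooled liquid (SCL) range through the parameters

$$\sigma_{scl}=1-\frac{\Delta S_{Tg}}{\Delta S_{scl}},\qquad \eta_{scl}=1-\frac{\Delta H_{Tg}}{\Delta H_{scl}}. \tag{1}$$

For 26 MGs they obtained linear correlations of $\sigma_{scl}$ with $\log R_c$ and $\log D_{max}$, with Pearson coefficients of 0.86–0.94. No liquidus measurement is needed. However, the form of the dependence, its slope and its range of validity were not derived.

The purpose of the present work is to derive all three, without prescribing the temperature dependence of nucleation or growth. We also identify the information that these parameters miss and show how calorimetry can supply it.

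## 2. Model and data

We use the Kolmogorov–Johnson–Mehl–Avrami description [16]. Crystals of one kind nucleate at random at a rate $I(T)$ per unit untransformed volume. Each acquires the volume $g(\int U\,dt)^d$, where $U(T)>0$ is the growth rate and $g$ is a shape factor. Here $d=3$ for interface-controlled growth and $d=3/2$ for parabolic growth, and we put $n=d+1$. The crystalline fraction is $1-e^{-Y}$, where $Y$ is the extended fraction.

Both rates depend on temperature only. They act between a temperature $T_1$ well below $T_g$ and the melting temperature $T_m$. We replace temperature by the reduced growth path $z$ and introduce a nucleation density $\rho$, assumed bounded:

$$z(T)=\frac{\Lambda(T)}{\Lambda(T_g)},\qquad \Lambda(T)=\int_{T_1}^{T}U\,dT',\qquad \rho\,dz=g\Lambda(T_g)^d\,I\,dT. \tag{2}$$

Thus $z=1$ at $T_g$ and $\rho\propto I/U$. The density $\rho$ vanishes above $z_m=z(T_m)$.

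On cooling at a rate $R$, the number of nuclei formed in an interval $dT$ is $I\,dT/R$. Each then grows by $\Lambda(T)/R$. If $Y_0$ is the detection limit for crystallinity, this gives

$$R_c^{\,n}=\frac1{Y_0}\int_0^{z_m}\rho(u)\,u^d\,du. \tag{3}$$

Consider now a glass quenched at a rate $R_q$ and reheated at a rate $\dot T$. Adding the crystals nucleated during the quench to those nucleated during the scan, one obtains

$$Y(z)=\int_0^{z_m}\rho(u)K(u,z)\,du,\qquad K=\frac1{R_q}\left(\frac u{R_q}+\frac z{\dot T}\right)^{d}+\frac{(z-u)_+^d}{\dot T^{\,n}}, \tag{4}$$

where $(y)_+=\max(y,0)$. The limit $R_q\to\infty$ describes a sample without quenched-in nuclei.

Let $H(T)$ be the excess enthalpy of the uncrystallized material. It increases smoothly above $T_g$, with $dH/dT=\Delta C_p>0$. Differential scanning calorimetry (DSC) measures $\Delta H=He^{-Y}$. We neglect the crystallinity at $T_g$, so that $\Delta H_{Tg}=H(T_g)$, and put $h(z)=\ln[H/H(T_g)]$.

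The quantity $\Delta H_{scl}$ is the maximum of $\Delta H$ above $T_g$. Its position defines the crystallization onset $T_x$, with $z_x=z(T_x)$. Therefore

$$J\equiv-\ln(1-\eta_{scl})=\max_{z\ge1}\,[\,h(z)-Y(z)\,]. \tag{5}$$

We consider glasses with an SCL range, for which $J>0$ and the maximum is interior. The sharpness of crystallization is defined as $\kappa=d\ln Y/dh$. At the maximum $dY=dh$, so that

$$\kappa_x=1/Y(z_x),\qquad h(z_x)=J+1/\kappa_x. \tag{6}$$

The data used in Section 4 are collected in Table 1. No new measurements or simulations are reported.

**Table 1.** Values of $j=\log(\Delta H_{scl}/\Delta H_{Tg})$, $\log R_c$ (K/s) and $\log D_{max}$ (mm), calculated from Table 1 of Ref. [15] with the same numbering of glasses. Logarithms denoted by log are decimal. For glasses 12 and 19, the two listed values of $\log R_c$ are averaged.

| N | $j$ | $\log R_c$ | $\log D_{max}$ | N | $j$ | $\log R_c$ | $\log D_{max}$ |
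|---|---|---|---|---|---|---|---|
| 1 | 0.1174 | 0.243 | – | 14 | 0.1761 | −1.000 | 1.857 |
| 2 | 0.0239 | 0.613 | – | 15 | 0.0182 | 2.000 | 0.477 |
| 3 | 0.0683 | 0.991 | – | 16 | 0.0378 | 1.000 | 1.000 |
| 4 | 0.0474 | 1.204 | – | 17 | 0.0950 | 0.176 | 1.204 |
| 5 | 0.0147 | 1.255 | – | 18 | 0.1171 | 0.204 | 1.398 |
| 6 | 0.0385 | 1.356 | – | 19 | 0.0986 | −0.283 | 1.398 |
| 7 | 0.0446 | 1.525 | – | 20 | 0.1249 | 0.602 | – |
| 8 | 0.0145 | 1.823 | – | 21 | 0.0316 | – | 0.301 |
| 9 | 0.0555 | 0.613 | – | 22 | 0.1206 | – | 1.477 |
| 10 | 0.0258 | 1.217 | 0.398 | 23 | 0.0669 | – | 1.000 |
| 11 | 0.0792 | 1.000 | 1.049 | 24 | 0.0884 | – | 1.342 |
| 12 | 0.0580 | 1.026 | 1.000 | 25 | 0.0641 | – | 0.477 |
| 13 | 0.1663 | −1.000 | 1.857 | 26 | 0.0467 | – | 0.699 |

## 3. Results

We begin with the connection between the two parameters. In Ref. [15], $\Delta H$ and $\Delta S$ are integrals of the same heat flow, taken from $T$ to the temperature of complete crystallization $T_{cr}$. Hence $d\Delta H=T\,d\Delta S$, and both quantities vanish at $T_{cr}$. Define

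$$\theta_s=\frac{\Delta H_{scl}-\Delta H_{Tg}}{\Delta S_{scl}-\Delta S_{Tg}},\qquad \theta_c=\frac{\Delta H_{scl}}{\Delta S_{scl}}.$$

The heat flow is endothermal between $T_g$ and $T_x$ and exothermal between $T_x$ and $T_{cr}$. Thus $\theta_s$ and $\theta_c$ are weighted means of $T$ over these two intervals. Equation (1) gives

$$\eta_{scl}=\frac{\theta_s}{\theta_c}\,\sigma_{scl},\qquad \frac{T_g}{T_{cr}}\le\frac{\theta_s}{\theta_c}\le1. \tag{7}$$

Every statement below about $\eta_{scl}$ converts into one about $\sigma_{scl}$ through Eq. (7).

Next we compare two alloys, A and B, with the same $d$, $Y_0$, $R_q$ and $\dot T$. Their characteristic temperatures and growth laws may differ. We assume that

i) $\rho_B(u)=r(u)\rho_A(u)$, where $r$ is non-increasing;

ii) $h_B(z)\le h_A(z)+\delta$ for $1\le z\le z_x^B$, with some $\delta\ge0$.

Condition i) says that any advantage of B in resisting nucleation is at least as large at high temperatures as at low ones. In condition ii), one may take $\delta=0$ whenever the reduced growth path is the same function of the reduced excess enthalpy in both liquids. This is a scaling of kinetics with thermodynamics in the spirit of Adam and Gibbs [17], but no particular formula is needed. The number $\delta$ measures the departure from such scaling.

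*Under condition i), heating never overestimates the advantage of B on cooling. At every $z$ with $Y_A(z)>0$,*

$$\left(\frac{R_c^B}{R_c^A}\right)^{n}\le\frac{Y_B(z)}{Y_A(z)}. \tag{8}$$

To prove this, divide the heating kernel by the cooling kernel:

$$m(u)=\frac{K(u,z)}{u^d}=\frac1{R_q}\left(\frac1{R_q}+\frac{z}{\dot Tu}\right)^d+\frac1{\dot T^{\,n}}\left(\frac zu-1\right)_+^d .$$

Both terms are non-increasing in $u$. Let $\langle\cdot\rangle_c$ denote the average with the weight $\rho_A(u)u^d$. By Eqs. (3) and (4), the left side of Eq. (8) is $\langle r\rangle_c$ and the right side is $\langle rm\rangle_c/\langle m\rangle_c$. Averaging over two independent values $u$ and $u'$, we have

$$\langle rm\rangle_c-\langle r\rangle_c\langle m\rangle_c=\tfrac12\big\langle[r(u)-r(u')]\,[m(u)-m(u')]\big\rangle_c\ge0,$$

which is Chebyshev's inequality [18]. This proves Eq. (8). The inequality becomes an equality for constant $r$ and is reversed for non-decreasing $r$.

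We can now state the main result. *If conditions i) and ii) hold and $J_B>J_A+\delta$, then*

$$\boxed{\;\frac{R_c^B}{R_c^A}\le\left[e^{\delta}\,\frac{1-\eta_{scl}^B}{1-\eta_{scl}^A}\right]^{p}<1,\qquad p=\frac{\bar\kappa}{n}\;} \tag{9}$$

*where $\bar\kappa>0$ is the mean sharpness of glass B over the interval of $h$ of length $L=J_B-J_A-\delta$ that ends at its onset.*

Let $z^*$ be the beginning of this interval. Equation (5) gives $h_B(z_x^B)=J_B+Y_B(z_x^B)$, so $z^*$ is defined by

$$h_B(z^*)=h_B(z_x^B)-L=J_A+\delta+Y_B(z_x^B).$$

This value lies between $h_B(1)=0$ and $h_B(z_x^B)$. Hence $z^*$ exists and $1<z^*<z_x^B$. Applying Eq. (5) to glass A and then using condition ii), we find

$$Y_A(z^*)\ge h_A(z^*)-J_A\ge h_B(z^*)-\delta-J_A=Y_B(z_x^B).$$

Equation (8) at $z=z^*$ now yields

$$\left(\frac{R_c^B}{R_c^A}\right)^n\le\frac{Y_B(z^*)}{Y_B(z_x^B)}=e^{-\bar\kappa L}.$$

Here $\bar\kappa>0$, because $Y_B$ strictly increases wherever it is positive. Substituting $e^{-J}=1-\eta_{scl}$ completes the proof.

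The exponent in Eq. (9) cannot be increased. Suppose that $r$ is constant, $h_A=h_B$ and $\kappa$ is constant. An example is a constant $\rho$ with $R_q\to\infty$ and $H\propto z^{1/p}$. Then $Y=Y(1)e^{\kappa h}$, and Eqs. (5) and (6) give $\kappa J=-1-\ln[\kappa Y(1)]$. Both $Y(1)$ and $R_c^n$ are proportional to the magnitude of $\rho$. Therefore Eq. (9) holds with equality, and the whole series obeys

$$R_c=R_0\,(1-\eta_{scl})^{p},\qquad p=\kappa/n. \tag{10}$$

Conditions i) and ii) cover the usual ways of improving the GFA in classical nucleation theory. Let nucleation and growth be governed by the same mobility, and neglect the thermodynamic factor in $U$. Then $\rho\propto e^{-b}$, with the barrier $b\propto\gamma^3/(T\Delta G^2)$, where $\gamma$ is the interfacial energy and $\Delta G$ is the driving force. We assume that $b$ increases with temperature. For constant $\gamma$ and linear $\Delta G$, this is true above $T_m/3$.

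Take two alloys with the same $H(T)$, the same $T_g$ and proportional mobilities, so that $\delta=0$. Allow B to have arbitrary rate prefactors, an interfacial energy larger by a constant factor, and a lower melting point. The Gibbs–Helmholtz relation $\Delta G/T=\int_T^{T_m}H\,dT'/T'^2$ gives $\Delta G_B/T=\Delta G_A/T-\varepsilon$ with a constant $\varepsilon\ge0$. Below $T_m^B$,

$$b_B-b_A=b_A\left[\left(\frac{\gamma_B}{\gamma_A}\right)^3\left(1-\frac{\varepsilon T}{\Delta G_A}\right)^{-2}-1\right]. \tag{11}$$

Both factors are non-negative and non-decreasing, since $\Delta G_A/T$ decreases with temperature. Above $T_m^B$, one has $r=0$. Thus condition i) is satisfied.

For samples without quenched-in nuclei, there is a form of the law that contains no exponent. Let the glasses be heated at different rates $\dot T_A$ and $\dot T_B$, with each $\Delta H_{Tg}$ kept at its value for the standard rate. *If conditions i) and ii) hold with $\delta=0$, then*

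$$\eta_{scl}^B(\dot T_B)\ge\eta_{scl}^A(\dot T_A)\quad\Longrightarrow\quad\frac{R_c^B}{R_c^A}\le\frac{\dot T_B}{\dot T_A}. \tag{12}$$

Indeed, in this case $Y\propto\dot T^{-n}$. Equation (8) gives $Y_B\ge qY_A$ with $q=[R_c^B\dot T_A/(R_c^A\dot T_B)]^n$. If $q>1$, then $Y_B>Y_A$ at $z_x^B$, and Eq. (5) gives $J_B<J_A$. This contradicts the premise, so $q\le1$. For example, if B still matches the $\eta_{scl}$ of A when heated ten times more slowly, its critical cooling rate is at least ten times lower.

We now determine what $\eta_{scl}$ misses. Fix $h(z)$ and consider the classical family

$$\rho(u)=C\,e^{-\Gamma w(u)},\qquad C>0,\quad\Gamma>0, \tag{13}$$

where the strictly increasing barrier shape $w$ is given. The prefactor $C$ and the barrier scale $\Gamma\propto\gamma^3$ are unknown. Let $\langle\cdot\rangle_c$ and $\langle\cdot\rangle_h$ denote averages with the weights $\rho u^d$ and $\rho K(u,z_x)$. Equation (3) gives

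$$n\,d\ln R_c=d\ln C-\langle w\rangle_c\,d\Gamma .$$

If the maximum in Eq. (5) is unique, its displacement does not contribute to first order. Hence

$$dJ=-Y(z_x)\,\big(d\ln C-\langle w\rangle_h\,d\Gamma\big).$$

Eliminating $d\ln C$ and using Eq. (6), we obtain the exact relation

$$d\ln R_c=-\frac{\kappa_x}{n}\,dJ-\frac{\langle w\rangle_c-\langle w\rangle_h}{n}\,d\Gamma. \tag{14}$$

Since $w$ increases while $m$ is non-increasing and not constant, $\langle w\rangle_h=\langle wm\rangle_c/\langle m\rangle_c<\langle w\rangle_c$. Glasses with equal $\eta_{scl}$ and different barriers therefore have different critical cooling rates.

The missing information is contained in the same thermogram. *For $R_q\to\infty$, the pair $(\eta_{scl},\kappa_x)$ determines $R_c$ uniquely within the family (13).*

To see this, note that by Eq. (6) the pair fixes $z_x$ and $Y(z_x)$. It then fixes the local exponent $\nu=d\ln Y/d\ln z=\kappa_x z_xh'(z_x)$. Differentiation of Eq. (4) gives

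$$\nu=d\cdot\left\langle\frac{z_x}{z_x-u}\right\rangle_h,\qquad \left.\frac{\partial\nu}{\partial\Gamma}\right|_{z_x}=-d\cdot\mathrm{Cov}_h\!\left(w,\frac{z_x}{z_x-u}\right)<0. \tag{15}$$

The covariance is positive because both functions strictly increase on $0<u<z_x$. As $\nu$ does not depend on $C$, it determines $\Gamma$. Then $Y(z_x)$ determines $C$, and Eq. (3) gives $R_c$.

The same calculation provides a test of the direction required in condition i). For any two alloys without quenched-in nuclei, compared at the same $z$,

$$\nu_B-\nu_A=d\cdot\frac{\mathrm{Cov}_h\big(r,\;z/(z-u)\big)}{\langle r\rangle_h},$$

with averages taken for A at that $z$. If $r$ is known to be monotone, as it is within the family (13), then $\nu_B<\nu_A$ implies that it is non-increasing. For $h_A=h_B$, this means that B crystallizes less sharply than A at the same reduced enthalpy.

Finally, we consider what remains true for an arbitrary nucleation law. For finite $R_q$ and $u\le z_m$, the function $m(u)$ is at least $R_q^{-1}[1/R_q+z/(\dot Tz_m)]^d$. Equations (3) and (4) then give

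$$R_c^{\,n}\le\frac{Y(z)}{Y_0}\,R_q\left(\frac1{R_q}+\frac{z}{\dot Tz_m}\right)^{-d}. \tag{16}$$

This ceiling needs no reference alloy. It exists because the glass retains the nuclei that it collected during the quench. For $z<z_m$, it is approached when nucleation is confined to $u\to z_m$.

No corresponding positive lower bound exists. If a fixed number of nuclei is concentrated at $u\to0$, the heating curve tends to a non-zero limit while $R_c\to0$. Some restriction on nucleation is therefore unavoidable in any criterion based on $\eta_{scl}$ or $\sigma_{scl}$.

## 4. Discussion

The exponent $p$ can be estimated without any GFA data. By definition, $\kappa=(H/\Delta C_p)\,d\ln Y/dT$. For $R_q\to\infty$, the quantity $n^{-1}d\ln Y/dT$ equals $d\ln\dot T/dT$ at a fixed crystalline fraction. This is approximately $E/k_BT^2$, where $E$ is the apparent activation energy of crystallization [19].

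Alternatively, if $\ln Y$ is nearly linear in $T$ across the exotherm, the heat flow peaks at $Y=1$. Its height is $W_{peak}\approx\dot TH\,(d\ln Y/dT)/e$, while the endothermal level in the SCL range is $W_{scl}=\dot T\Delta C_p$. With $H/T_x\approx\Delta S_{scl}$, these two estimates read

$$p\approx\frac{E}{k_BT_x}\,\frac{\Delta S_{scl}}{\Delta C_p}\approx\frac en\,\frac{W_{peak}}{W_{scl}}. \tag{17}$$

Unlike the results of Section 3, Eq. (17) is approximate. If quenched-in nuclei dominate, its first form should be multiplied by $d/n$.

The mean $\Delta S_{scl}$ in Ref. [15] is about 7 J/(mol K). We take $E/k_BT_x=40$–$60$ [20,21] and $\Delta C_p=12.5$–$21$ J/(mol K) as representative of MGs. This gives $p\approx13$–$34$. For constant $E$ and $\Delta C_p$, one also finds $d\ln p/d\ln T\approx\Delta C_p/\Delta S_{scl}-2$, which lies between $-0.2$ and $1$. The exponent then changes by about 10% or less across a typical SCL range, which supports the simple power law (10).

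To include the critical diameter, we adopt the usual heat-conduction estimate $R_cD_{max}^2=\text{const}$ [22]. Under this additional assumption, Eq. (9) becomes a lower bound on $D_{max}^B/D_{max}^A$, and Eq. (10) becomes $D_{max}=D_0(1-\eta_{scl})^{-p/2}$. The plots of $\log R_c$ and $\log D_{max}$ against $j$ should then have slopes $-p$ and $p/2$.

We checked this by least squares, pooling the bulk and ribbon samples of Table 1. The centered sums and the resulting fits are given in Table 2.

**Table 2.** Fits of $y=\log R_c$ and $y=\log D_{max}$ against $j$.

| $y$ | Points | $S_{jj}$ | $S_{jy}$ | $S_{yy}$ | Slope | Pearson coefficient |
|---|---|---|---|---|---|---|
| $\log R_c$ | 20 | 0.04596 | −0.6786 | 12.747 | $-14.8\pm1.8$ | −0.89 |
| $\log D_{max}$ | 16 | 0.03324 | 0.3203 | 3.608 | $9.6\pm1.1$ | 0.92 |

The two estimates of $p$, namely $14.8\pm1.8$ and $19.3\pm2.1$, differ by 1.6 combined standard errors. A joint fit to $\log R_c$ and $-2\log D_{max}$ gives $p=16.7\pm1.4$ and

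$$R_c\approx82\,(1-\eta_{scl})^{16.7}\ \text{K/s},\qquad D_{max}\approx2.4\,(1-\eta_{scl})^{-8.3}\ \text{mm}. \tag{18}$$

The root-mean-square deviations are 0.38 and 0.19 decades, respectively. The quoted errors treat the entries as independent, although ten samples occur in both sets. The fitted exponent lies in the lower part of the range estimated from Eq. (17).

Equation (7) explains a further observation of Ref. [15]. The slope $d\eta_{scl}/d\sigma_{scl}=0.92\pm0.01$ reported there is a ratio of two mean temperatures. For a typical value $T_g/T_{cr}\approx0.85$, it must lie between 0.85 and 1. The agreement of the two parameters thus follows from their definitions.

The same identity checks the tabulated data. Glasses 8 and 17 of Ref. [15] give $\theta_s=133$ K and 324 K, or at most 214 K and 364 K after allowing for rounding. These values are far below $T_g$, so both lines apparently contain misprints. Omitting them changes the joint exponent only from 16.7 to 16.5.

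We do not claim a higher correlation coefficient than that of Ref. [15]. The two literature values of $R_c$ differ by a factor of 5.6 for glass 12 and of 9.4 for glass 19, so these data could hardly resolve such a gain. Moreover, conditions i) and ii) have not been verified across the different alloy families, and Eq. (18) is a consistency check. The advance is that the dependence now has a derived form, a measurable exponent and explicit conditions of validity.

The model excludes incubation effects, a change of the crystallizing phase between heating and cooling, and impurity particles that become active at a fixed undercooling. The inversion based on Eq. (15) also loses precision when most nuclei form well below $T_x$, since $\nu$ is then close to $d$.

The theory can be tested directly on existing thermograms. For $d=3$, the value $p\approx17$ corresponds to $W_{peak}/W_{scl}\approx25$ and to a crystalline fraction of about 1.5% at the maximum of $\Delta H$. Equation (12) can be tested by varying the heating rate within one alloy series.

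## 5. Conclusions

We derived the relationship between the calorimetric stability of a metallic glass and the critical cooling rate of its melt from nucleation-and-growth kinetics. Under two explicit conditions, $R_c$ decreases at least as fast as $(1-\eta_{scl})^p$. The bound is attainable and includes quenched-in nuclei. Its exponent equals the mean sharpness of crystallization divided by $n$. An exact identity gives the corresponding statement for $\sigma_{scl}$.

The parameter $\eta_{scl}$ alone does not distinguish a higher nucleation barrier from a smaller prefactor, although these affect the GFA differently. For a given growth law and barrier shape, the sharpness of the onset removes this ambiguity in samples without quenched-in nuclei.

The published values of $R_c$ and $D_{max}$ for 26 glasses are consistent with one exponent, $p\approx17$. We suggest that the height of the crystallization peak be reported together with $\sigma_{scl}$ and $\eta_{scl}$, since it sets the scale on which these parameters measure the GFA.
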